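\documentclass[a4paper,12pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Nmax}{N_{\max}}
\newcommand{\Nmed}{N_{\mathrm{med}}}
\newcommand{\Nmin}{N_{\min}}

\title{A time-independent gauge transformation for the kinetic derivative nonlinear Schr\"odinger equation on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

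\begin{document}

\maketitle

\begin{abstract}
We study the kinetic derivative nonlinear Schr\"odinger equation on the torus in the dissipative case.
Kishimoto and Tsutsumi showed that it is globally well-posed for non-zero data of any size in $H^s$, $s>1/4$, and that its solutions are smooth for positive time.
In this article, we give a short and self-contained proof of their theorem.
The solution is obtained by a contraction argument for the original equation.
The gauge transformation is linear and independent of time, and the one trilinear estimate we need follows from the Cauchy--Schwarz inequality and elementary counting.
The proof also yields uniqueness in $C_tH^s_x\cap L^2_tH^{s+1/2}_x$ and Lipschitz dependence on the data.
\end{abstract}


\section{Introduction}

This article concerns the kinetic derivative nonlinear Schr\"odinger equation with periodic boundary condition:
\begin{alignat}{2}
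\partial_tu-i\partial_x^2u&=\alpha\partial_x\big[|u|^2u\big]+\beta\partial_x\big[\cH(|u|^2)u\big],&\qquad t>0,~&x\in\T=\R/2\pi\Z,\label{kdnls}\\
u(0,x)&=\phi(x),& &x\in\T.\label{ic}
\end{alignat}
Here $\cH$ is the Hilbert transformation, with symbol $-i\,\mathrm{sgn}(n)$, and the constants $\alpha\in\R$ and $\beta<0$ are fixed throughout.
The equation describes Alfv\'en waves which are damped by resonant particles in a plasma (see \cite{MW88}).
We abbreviate it as $Lu=\cN[u]$, where
\begin{gather*}
L:=\partial_t-i\partial_x^2,\qquad A:=\alpha+\beta\cH,\\
\cN[u_1,u_2,u_3]:=\partial_x\big[A(u_1\bar u_2)u_3\big],\qquad \cN[u]:=\cN[u,u,u].
\end{gather*}

\subsection{Dissipation and parabolic structure}

Let $D:=\cH\partial_x=|\partial_x|$.
The operator $A$ preserves real-valued functions, and
\begin{equation}\label{id:A}
\int f\,A\partial_xf=\beta\|D^{\frac12}f\|_{L^2}^2\qquad\text{for real-valued $f$.}
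\end{equation}
Since $2\,\mathrm{Re}\int\bar u\,\partial_x(Vu)=\int V_x|u|^2$ for real $V$, smooth solutions lose mass according to
\begin{equation}\label{id:mass}
\frac{d}{dt}\|u\|_{L^2}^2=2\,\mathrm{Re}\int\bar u\,\cN[u]=\beta\big\|D^{\frac12}(|u|^2)\big\|_{L^2}^2\le0.
\end{equation}
Furthermore, the linearization of $\cN$ at a function $\psi$ contains the term $\beta|\psi|^2D$.
On the torus its coefficient has negative mean unless $\psi=0$.
Away from the origin, \eqref{kdnls} therefore behaves like a first-order parabolic equation, as Kishimoto and Tsutsumi observed in \cite{KT1}.

\subsection{Previous results}

In \cite{KT1}, this observation led to global well-posedness for small data in $H^s(\T)$, $s>1/2$, by means of Fourier restriction norms of Molinet--Ribaud type \cite{MR02}.
The same authors treated large data and $s>1/4$ in \cite{KT2}.
They apply two nonlinear gauge transformations, in the spirit of Tao \cite{Tao04}, to the positive and negative frequencies of $u$.
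They then estimate the resulting cubic and quintic terms, and the gauge factors, in Fourier restriction norms.
Together with a trilinear estimate from \cite{KT1}, this gives \emph{a priori} bounds for solutions, for their differences and for their higher norms.
Rough solutions are obtained as limits of smooth ones, which come from a separate Bona--Smith argument.
We know of no other proof of this result.
For the problem on the line, see Kishimoto and Lee \cite{KL} and the references therein.

\subsection{Main results}

Our aim is to give a simpler proof of the two main theorems of \cite{KT2}.

\begin{thm}\label{thm:lwp}
For every $s>1/4$, the problem \eqref{kdnls}--\eqref{ic} is locally well-posed for $t\ge0$ in $H^s(\T)\setminus\{0\}$.
Its solutions are $C^\infty$ at positive times.
\end{thm}

The precise form is Theorem~\ref{thm:lwp2}.
It contains the detailed statements \cite[Theorem~3.1, Corollary~3.2]{KT2}, as we check in Remark~\ref{rem:compare}, and it improves them in two respects.
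Uniqueness holds in the whole class $C_tH^s_x\cap L^2_tH^{s+1/2}_x$, and the solution map is Lipschitz without any renormalization of the equation.

\begin{thm}\label{thm:gwp}
The solutions in Theorem~\ref{thm:lwp} exist for all $t\ge0$ and belong to $C^\infty((0,\infty)\times\T)$.
For every $T>0$, they are unique in $C([0,T];H^s)\cap L^2(0,T;H^{s+\frac12})$, and the solution map from $H^s(\T)\setminus\{0\}$ to this space is locally Lipschitz.
\end{thm}

The proofs of these theorems use no earlier result on \eqref{kdnls}.
Continuity of the solution map at the origin, where the parabolicity disappears, is a separate matter.
In \cite{KT2} it is deduced from the small-data estimate of the companion paper \cite{KT3}.
We do not reprove that estimate, and we use it in the same way for the following corollary only.

\begin{cor}\label{cor:origin}
For $s>1/4$, global well-posedness holds in all of $H^s(\T)$, with a solution map that is continuous into $C([0,T];H^s)$ for every $T>0$.
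\end{cor}

\subsection{Outline of the proof}

We treat \eqref{kdnls} as one treats a quasilinear parabolic equation, in the spaces
\begin{equation}\label{def:spaces}
\begin{gathered}
E^s(T):=C([0,T];H^s)\cap L^2(0,T;H^{s+\frac12}),\qquad F^s(T):=L^2(0,T;H^{s-\frac12}),\\
W^s(T):=\{u\in E^s(T):Lu\in F^s(T)\}.
\end{gathered}
\end{equation}
The proof rests on two facts.

The first is that the entire nonlinearity maps $W^s$ to $F^s$ when $s>1/4$.
No interaction has to be removed for this.
As $F^s$ is a plain $L^2$ space in time, no comparison of modulations and no Strichartz estimate is needed either.

The estimate has no small factor, so we write $u=\psi+w$, where the trigonometric polynomial $\psi$ is the part of $\phi$ with frequencies $|n|\le K$.
The terms which are at least quadratic in $w$ become small for large $K$, and it remains to solve the equation linearized at $\psi$.
The second fact is that this linear equation is conjugate to one with constant coefficients, by an operator which is independent of time and bounded uniformly in $K$.
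The error has order zero.
It is negligible on a short time interval, however large it is in terms of $K$, and so it never has to be computed.

One contraction argument then gives existence, Lipschitz dependence and smoothing.

\subsection{Related results}

Several ideas used below come from elsewhere.
Linearization in a maximal regularity space is a standard method for parabolic equations; see, e.g., \cite{BCF12}.
Deducing smoothness from the dependence on an artificial parameter is Angenent's trick \cite{An90} (see also \cite{EPS03}).
For Schr\"odinger equations with derivative nonlinearity, freezing the coefficients at the initial datum appears in Kenig, Ponce and Vega \cite{KPV98}, and the elimination of $\partial_x\bar w$ by an operator of order $-1$ goes back to Chihara \cite{Ch95}.
Ionescu and Kenig \cite{IK07} used a gauge built from the low frequencies of the datum for the Benjamin--Ono equation.
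The factor $e^{X_1}$ in Section~\ref{sec:gauge} is a frozen version of the gauge of \cite{KT2}.

The reduction of multilinear estimates to counting follows Bourgain \cite{Bo93}.
Our parameter $\gamma$ plays the role of the inverse of the frequency-dependent time scale of Koch and Tzvetkov \cite{KTz03}.
In Section~\ref{sec:global} we follow the strategy of \cite{KT2} and use their energy functional; only the shorter computation and estimate of its derivative are new there.

\subsection{Notation and plan of the paper}

Integrals over $\T$ are taken with respect to $dx/2\pi$, and $\hat f(n):=\int fe^{-inx}$.
We set $\br{n}:=1+|n|$ and $\|f\|_{H^s}:=\|\br{n}^s\hat f\|_{\ell^2}$, and $P_{\le K}$ is the projection onto the frequencies $|n|\le K$.
The norms in \eqref{def:spaces} are
\[ \|u\|_{E^s}:=\|u\|_{L^\infty_tH^s}+\|u\|_{L^2_tH^{s+1/2}},\qquad \|u\|_{W^s}:=\|u\|_{E^s}+\|Lu\|_{F^s}, \]
and we often omit $T$.
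Solutions are understood in the sense of distributions, which is meaningful because $H^{1/4}\hookrightarrow L^4$.
The notation $X\lesssim Y$ means $X\le CY$.
All constants may depend on $\alpha$, $\beta$ and the regularity exponents, and further dependence is shown by subscripts or arguments.

Section~\ref{sec:gauge} constructs the gauge transformation.
Section~\ref{sec:lwp} contains the trilinear estimate and the proof of Theorem~\ref{thm:lwp}.
Theorem~\ref{thm:gwp} and Corollary~\ref{cor:origin} are proved in Section~\ref{sec:global}.


\section{Gauge transformation}\label{sec:gauge}

In this section, we reduce the linearized equation to one with constant coefficients.
The linearization of $\cN$ at $\psi=\psi(x)$ is the real-linear operator
\[ B_\psi w:=\cN[w,\psi,\psi]+\cN[\psi,w,\psi]+\cN[\psi,\psi,w]. \]

\begin{prop}\label{prop:gauge}
Let $K\ge1$, $\psi=P_{\le K}\psi$ and $\|\psi\|_{H^{1/4}}\le R$, and put $\mu:=\|\psi\|_{L^2}^2$.
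There are real-linear operators $G$ and $S$, with $G$ invertible, such that
\[ G\,(i\partial_x^2+B_\psi)\,G^{-1}=i\partial_x^2+\mu(2\alpha\partial_x+\beta D)+S \]
and, for every $\sigma\in\R$,
\[ \|G^{\pm1}\|_{H^\sigma\to H^\sigma}\le C(\sigma,R),\qquad \|S\|_{H^\sigma\to H^\sigma}\le C(\sigma,R,K). \]
\end{prop}

\begin{proof}
We say that a real-linear operator has order $j$ if it maps $H^\sigma$ to $H^{\sigma-j}$ with norm at most $C(\sigma,R,K)$ for every $\sigma$.
We write $\equiv$ for equality modulo operators of order $0$.
Let $\Pi:=1-P_{\le4K}$.
If $g=P_{\le2K}g$, then $[\cH,g]\Pi=0$.
Hence, for the coefficients $g$ occurring below, $[\cH,g]$ has every negative order, and so does $1-\Pi$.

Write $|\psi|^2=\mu+\rho_x$ with $\int\rho=0$.
Then $B_\psi\equiv B_0+B_1+B_2$, where
\[ B_0:=\mu(2\alpha\partial_x+\beta D),\qquad B_1w:=(A\rho_x)w_x+\rho_xAw_x,\qquad B_2w:=\psi^2A\bar w_x. \]
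Define operators of order $0$ and $-1$, respectively, by
\[ X_1w:=\frac1{2i}\big[(A\rho)\Pi w+\rho A\Pi w\big],\qquad X_2w:=\frac1{2i}\psi^2A\partial_x^{-1}\Pi\bar w, \]
and set $G:=e^{X_1}e^{X_2}$.

If $g=P_{\le2K}g$, multiplication by $g$ changes a frequency $|n|>4K$ by at most a factor of two.
Thus $\|g\Pi w\|_{H^\sigma}\le2^{|\sigma|}\|\hat g\|_{\ell^1}\|w\|_{H^\sigma}$.
Since
\[ \|\hat\rho\|_{\ell^1}\lesssim\|\psi\|_{L^4}^2\lesssim R^2,\qquad K^{-1}\|\widehat{\psi^2}\|_{\ell^1}\le K^{-1}\|\hat\psi\|_{\ell^1}^2\lesssim R^2, \]
the norms of $X_1$ and $X_2$ on $H^\sigma$ are $O(R^2)$, uniformly in $K$.
This proves the bound on $G^{\pm1}$.

The Leibniz rule gives $[i\partial_x^2,X_1]\equiv B_1$.
Because $X_2$ is conjugate-linear, both $i\partial_x^2X_2$ and $-X_2\,i\partial_x^2$ are $\equiv\frac12B_2$, so that $[i\partial_x^2,X_2]\equiv B_2$.
We now use Taylor's formula
\[ e^XYe^{-X}=Y+[X,Y]+\int_0^1(1-\theta)\,e^{\theta X}\big[X,[X,Y]\big]e^{-\theta X}\,d\theta \]
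twice.
First let $Y=i\partial_x^2+B_\psi$.
The commutator of $X_2$ with any operator of order $1$ has order $0$.
Hence $[X_2,Y]\equiv-B_2$ and $[X_2,[X_2,Y]]\equiv0$, which gives
\[ e^{X_2}Ye^{-X_2}\equiv i\partial_x^2+B_0+B_1=:Y'. \]
Next, $X_1$, $B_0$ and $B_1$ are built from multiplications, $\cH$, $\Pi$ and $\partial_x$, and commuting any two of these gains at least one order.
Hence $[X_1,B_0]\equiv[X_1,B_1]\equiv0$.
It follows that $[X_1,Y']\equiv-B_1$ and $[X_1,[X_1,Y']]\equiv0$, and therefore $e^{X_1}Y'e^{-X_1}\equiv i\partial_x^2+B_0$.
\end{proof}


\section{Local well-posedness}\label{sec:lwp}

For $R\ge r>0$, put
\[ \cD^s(R,r):=\{\phi\in H^s(\T):\|\phi\|_{H^s}\le R,\ \|\phi\|_{L^2}\ge r\}. \]
In this section, we prove the following precise form of Theorem~\ref{thm:lwp}.

\begin{thm}\label{thm:lwp2}
Let $s>1/4$ and $R\ge r>0$.
There is $T=T(s,R,r)>0$ with the following properties.
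\begin{enumerate}
\item[(i)] For each $\phi\in\cD^s(R,r)$, the problem \eqref{kdnls}--\eqref{ic} has a solution $u\in W^s(T)$ such that $\|u\|_{W^s(T)}\le C(s,R,r)$ and $\|u(t)\|_{L^2}\ge\frac12\|\phi\|_{L^2}$ on $[0,T]$.
\item[(ii)] For $0<T'\le T$, it is the only solution in $E^s(T')$ with datum $\phi$.
\item[(iii)] The map $\phi\mapsto u$ is Lipschitz from $\cD^s(R,r)$ to $W^s(T)$.
\item[(iv)] We have $u\in C^\infty((0,T]\times\T)$.
If $\phi\in H^{s'}$ for some $s'>s$, then $u\in W^{s'}(T)$.
\end{enumerate}
\end{thm}

\subsection{Two elementary lemmas}

The first lemma lets us use the Fourier transform $\mathcal{F}_t$ in time.

\begin{lem}\label{lem:ext}
Let $\omega\in\R$ and $\gamma,T>0$.
Every $f\in H^1(0,T)$ has an extension $f^\dagger\in H^1(\R)$ such that, with an absolute constant,
\[ \int_\R\frac{\gamma^2+(\tau+\omega)^2}{\gamma}\,|\mathcal{F}_tf^\dagger(\tau)|^2\,d\tau\lesssim|f(0)|^2+\gamma\|f\|_{L^2(0,T)}^2+\gamma^{-1}\|f'+i\omega f\|_{L^2(0,T)}^2. \]
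\end{lem}

\begin{proof}
Set $f^\dagger(t):=e^{(\gamma-i\omega)t}f(0)$ for $t<0$ and $f^\dagger(t):=e^{-(\gamma+i\omega)(t-T)}f(T)$ for $t>T$.
Then
\[ \|(\partial_t+i\omega+\gamma)f^\dagger\|_{L^2(\R)}^2=2\gamma|f(0)|^2+\|f'+i\omega f+\gamma f\|_{L^2(0,T)}^2, \]
and Plancherel's theorem gives the claim.
\end{proof}

For $k=(n_1,n_2,n_3)\in\Z^3$, let $\omega_k:=n_1^2-n_2^2+n_3^2$, and let $\Nmax\ge\Nmed\ge\Nmin$ be the numbers $\br{n_1},\br{n_2},\br{n_3}$ in decreasing order.
For $n\in\Z$ and $N\in\{1,2,4,\dots\}$, put
\[ \Gamma(n,N):=\{k\in\Z^3:n_1-n_2+n_3=n,\ N\le\Nmax<2N\}. \]
This set is empty unless $\br{n}\le6N$.

\begin{lem}\label{lem:count}
Let $\sigma>1/4$.
Uniformly in $n$, $N$, $\gamma\ge N$ and $\tau\in\R$, we have
\[ \sum_{k\in\Gamma(n,N)}\frac{\br{n}}{(\Nmed\Nmin)^{2\sigma}}\cdot\frac{\gamma}{\gamma^2+(\tau+\omega_k)^2}\lesssim1. \]
\end{lem}

\begin{proof}
We may assume $\kappa:=4\sigma\in(1,2]$.
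Put $\Theta_k:=\br{n}(\Nmed\Nmin)^{-\kappa/2}$.
Since $\sum_{j\in\Z}N\gamma/(\gamma^2+j^2N^2)\lesssim1$, it suffices to show that
\[ \sum_{k\in\Gamma_J}\Theta_k\lesssim N,\qquad\Gamma_J:=\{k\in\Gamma(n,N):\omega_k\in J\}, \]
for every interval $J$ of length $N$.
Let
\[ a:=n-n_1,\quad b:=n-n_3,\quad c:=a+b=n-n_2,\quad d:=a-b=n_3-n_1. \]
These integers are $O(N)$, each of the pairs $(a,b)$ and $(c,d)$ determines $k$, and
\[ n^2-\omega_k=2ab=\tfrac12(c^2-d^2). \]
If $a$ (equivalently, $n_1$) is fixed, then $b$ takes $O(N/\br{a})$ values on $\Gamma_J$.
If $c$ (equivalently, $n_2$) is fixed, then $d^2$ lies in an interval of length $2N$.
As $\br{d}\le(|d|+1)^2-d^2$, the sum of $\br{d}$ over these $d$ is $O(N)$ by telescoping.
The same statements hold with $a,b$ exchanged and with $c,d$ exchanged.
Since $\kappa>1$, each of the six terms of
\begin{equation}\label{six}
\frac{\br{a}}{\br{a}^\kappa}+\frac{\br{a}}{\br{n_1}^\kappa}+\frac{\br{b}}{\br{b}^\kappa}+\frac{\br{b}}{\br{n_3}^\kappa}+\frac{\br{d}}{\br{n_2}^\kappa}+\frac{\br{c}}{\br{d}^\kappa}
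\end{equation}
therefore has sum $O(N)$ over $\Gamma_J$.
It remains to bound $\Theta_k$ by a multiple of \eqref{six}.

\underline{(I) $\Nmin=\br{n_1}$.}
Here $\Theta_k\le(\br{a}+\br{n_1})\br{n_1}^{-\kappa}$.
This is at most twice the first term if $\br{a}\le\br{n_1}$, and at most twice the second term otherwise.
The case $\Nmin=\br{n_3}$ is symmetric.

\underline{(II) $\Nmin=\br{n_2}$ and $\Nmed\le N/2$.}
Here $|d|\ge N/2\gtrsim\br{n}$, so the fifth term controls $\Theta_k$.

\underline{(III) $\Nmin=\br{n_2}$ and $\Nmed>N/2$.}
Using $\br{n}\le\br{n_2}+\br{c}$ and $1<\kappa\le2$, we get
\[ \Theta_k\lesssim N^{1-\kappa}+\Big(\frac{\br{c}N^{1-\kappa}}{\br{n_2}^\kappa}\Big)^{1/2}\lesssim\frac{\br{a}}{\br{a}^\kappa}+\Big(\frac{\br{d}}{\br{n_2}^\kappa}\cdot\frac{\br{c}}{\br{d}^\kappa}\Big)^{1/2}. \]
The last expression is the geometric mean of the fifth and sixth terms.
\end{proof}

\subsection{Nonlinear estimate}

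The contraction argument uses the next estimate with $\lambda=1$ and $\theta=0$.
The parameter $\lambda$ serves to absorb a term in Proposition~\ref{prop:linear}, and $\theta$ is needed only for uniqueness.

\begin{prop}\label{prop:tri}
Let $s\ge\sigma>1/4$ and $0\le\theta<s$.
If $u_j\in E^s(T)$ and $Lu_j\in F^{s-2\theta}(T)$ for $j=1,2,3$, then
\[ \|\cN[u_1,u_2,u_3]\|_{F^{s-\theta}}\lesssim\sum_{(s_1,s_2,s_3)}\sum_{j=1}^3\Big(\lambda\|u_j\|_{E^{s_j}}+\lambda^{-1}\|Lu_j\|_{F^{s_j-2\theta}}\Big)\prod_{l\ne j}\|u_l\|_{E^{s_l}} \]
uniformly in $\lambda\ge1$ and $T>0$, where $(s_1,s_2,s_3)$ runs over the permutations of $(s,\sigma,\sigma)$.
\end{prop}

\begin{proof}
Put $f_k(t):=\hat u_1(t,n_1)\overline{\hat u_2(t,n_2)}\hat u_3(t,n_3)$, which belongs to $H^1(0,T)$.
The $n$-th Fourier coefficient of $\cN[u_1,u_2,u_3]$ is $in\sum_Ng_{n,N}$, where
\[ g_{n,N}:=\sum_{k\in\Gamma(n,N)}\big(\alpha-i\beta\,\mathrm{sgn}(n_1-n_2)\big)f_k. \]
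The series in $N$ converges for each $t$, because the Fourier truncations of $u_j(t)$ converge in $L^4$.
Extend each $f_k$ by Lemma~\ref{lem:ext}, with $\omega=\omega_k$ and $\gamma=\lambda^2N^{1+2\theta}$.
For each $\tau$, we apply the Cauchy--Schwarz inequality in $k$ and Lemma~\ref{lem:count}.
Integration in $\tau$ then gives
\[ \br{n}\|g_{n,N}\|^2\lesssim\sum_{k\in\Gamma(n,N)}(\Nmed\Nmin)^{2\sigma}\Big(|f_k(0)|^2+\gamma\|f_k\|^2+\gamma^{-1}\|f_k'+i\omega_kf_k\|^2\Big), \]
where $\|\cdot\|$ is the norm of $L^2(0,T)$.
Only $N\ge\br{n}/6$ contributes and $s>\theta$, so the Cauchy--Schwarz inequality in $N$ yields
\begin{align*}
&\|\cN[u_1,u_2,u_3]\|_{F^{s-\theta}}^2\lesssim\sum_{n,N}N^{2(s-\theta)}\br{n}\|g_{n,N}\|^2\\
&\quad\lesssim\sum_{k\in\Z^3}\Nmax^{2s}(\Nmed\Nmin)^{2\sigma}\Big(|f_k(0)|^2+\lambda^2\Nmax\|f_k\|^2+\frac{\|f_k'+i\omega_kf_k\|^2}{\lambda^2\Nmax^{1+4\theta}}\Big).
\end{align*}
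The weight in front of the parentheses is at most $\sum_{(s_1,s_2,s_3)}\prod_l\br{n_l}^{2s_l}$.
In the second term we use $\Nmax\le\sum_j\br{n_j}$.
In the third, $f_k'+i\omega_kf_k$ is the sum over $j$ of the products obtained from $f_k$ by replacing $u_j$ with $Lu_j$, and for the $j$-th product we use $\Nmax\ge\br{n_j}$.
At each time, the sums over $n_1,n_2,n_3$ now factorize into Sobolev norms.
Taking the $j$-th factor in $L^2_t$ and the other two in $L^\infty_t$ completes the proof.
\end{proof}

\begin{cor}\label{cor:upgrade}
Let $s>1/4$.
Every solution $u\in E^s(T)$ of \eqref{kdnls} belongs to $W^{s'}(T)$ for all $s'<s$.
\end{cor}

\begin{proof}
We have $\|A(|v|^2)v\|_{H^{1/4}}\lesssim\|v\|_{H^{1/4}}^2\|v\|_{H^{s+1/2}}$.
To see this, take absolute values on the Fourier side, move the weight $\br{n}^{1/4}$ to the factor of highest frequency, and use $H^{s+1/4}\hookrightarrow L^\infty$ and $H^{1/4}\hookrightarrow L^4$.
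Hence $Lu=\cN[u]\in F^{-1/4}=F^{s-2\theta}$ with $\theta=\frac12(s+\frac14)<s$.
Proposition~\ref{prop:tri} improves this to $Lu\in F^{s-\theta}$, then to $Lu\in F^{s-\theta/2}$, and so on.
\end{proof}

\subsection{Linear estimate}

The point of the next proposition is that $C_0$ does not depend on $K$.

\begin{prop}\label{prop:linear}
Let $s>1/4$, $K\ge1$ and $\psi=P_{\le K}\psi\in\cD^s(R,r)$.
There are $C_0=C_0(s,R,r)\ge1$ and $T_0=T_0(s,R,r,K)\in(0,1]$ such that the following holds for $0<T\le T_0$.
We have $\|\psi\|_{W^s(T)}\le2R$, and for $w_0\in H^s$ and $f\in F^s(T)$ the problem
\begin{equation}\label{eq:linear}
Lw=B_\psi w+f,\qquad w(0)=w_0
\end{equation}
has a unique solution $w\in W^s(T)$, which satisfies
\[ \|w\|_{W^s}\le C_0\big(\|w_0\|_{H^s}+\|f\|_{F^s}\big). \]
\end{prop}

\begin{proof}
The first claim follows from $\|\psi\|_{W^s(T)}\le R(1+2\br{K}^{3/2}T^{1/2})$.
By Proposition~\ref{prop:gauge}, a function $w\in E^s$ solves \eqref{eq:linear} if and only if $z:=Gw\in E^s$ solves
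\begin{equation}\label{eq:z}
Lz=\mu(2\alpha\partial_x+\beta D)z+g,\qquad z(0)=Gw_0,
\end{equation}
with $g=Sz+Gf$.
The propagator of the $n$-th mode in \eqref{eq:z} has modulus $e^{\beta\mu|n|t}$.
Since $\mu\ge r^2$, its norm in $L^q(0,1)$ is $\lesssim_r\br{n}^{-1/q}$ for $q=1,2,\infty$.
For a given $g\in F^s$, Duhamel's formula and Young's inequality thus give
\[ \|\hat z(\cdot,n)\|_{L^\infty_t}+\br{n}^{\frac12}\|\hat z(\cdot,n)\|_{L^2_t}\lesssim_r|\hat z(0,n)|+\br{n}^{-\frac12}\|\hat g(\cdot,n)\|_{L^2_t}, \]
so that $z\in E^s$ and $\|z\|_{E^s}\lesssim_r\|z(0)\|_{H^s}+\|g\|_{F^s}$.
Moreover, $\|Sz\|_{F^s}\le C(s,R,K)T^{1/2}\|z\|_{E^s}$.
If $T_0$ is small, a Neumann series shows that \eqref{eq:linear} has exactly one solution in $E^s$, and the bound on $G^{\pm1}$ gives
\[ \|w\|_{E^s}\le C(s,R,r)\big(\|w_0\|_{H^s}+\|f\|_{F^s}\big). \]

Since $B_\psi$ has order $1$, we have $Lw\in F^s$.
Proposition~\ref{prop:tri} with $\sigma=s$ and $\theta=0$ now yields
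\[ \|Lw\|_{F^s}\le\|f\|_{F^s}+CR^2\big(\lambda\|w\|_{E^s}+\lambda^{-1}\|Lw\|_{F^s}\big). \]
We take $\lambda=1+2CR^2$ and absorb the last term.
\end{proof}

\subsection{Proof of local well-posedness}

\begin{proof}[Proof of Theorem~\ref{thm:lwp2}]
\textbf{Step 1}: Existence.
With a view to Step~4, we add a parameter $\nu\in\R$ and solve
\begin{equation}\label{eq:nu}
Lu=\cN[u]+\nu\partial_xu,\qquad u(0)=\phi.
\end{equation}
Put $\sigma:=\frac12(s+\frac14)$ and $\eps:=K^{\sigma-s}$, where $K$ is a large integer to be chosen.
For $X=H,F,W$, we use the equivalent norm
\[ \|\cdot\|_{X_\eps}:=\|\cdot\|_{X^s}+\eps^{-1}\|\cdot\|_{X^\sigma} \]
on $X^s$.
Fix $\phi_*\in\cD^s(R,r)$ and let $\psi:=P_{\le K}\phi_*$.
Then $\|\phi_*-\psi\|_{H^\sigma}\le\eps R$, so $\psi\in\cD^s(R,\frac r2)\subset\cD^\sigma(R,\frac r2)$ once $\eps R\le\frac r2$.
We consider all $(\phi,\nu)$ such that
\begin{equation}\label{parameters}
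\|\phi-\phi_*\|_{H^s}<\eps R,\qquad|\nu|<\eps^2.
\end{equation}
For these we have $\|\phi-\psi\|_{H_\eps}\le4R$.

In terms of $w:=u-\psi$, the problem \eqref{eq:nu} is \eqref{eq:linear} with $w_0=\phi-\psi$ and
\[ f=f(w):=h+Q(w)+\nu\partial_x(\psi+w). \]
Here $h:=i\psi_{xx}+\cN[\psi]$, and $Q(w)$ is the sum of the terms of $\cN[\psi+w]$ which contain $w$ at least twice.
Let $\Psi(w)$ be the solution of the linear problem \eqref{eq:linear} with datum $\phi-\psi$ and forcing term $f(w)$.
Proposition~\ref{prop:linear}, applied with $s$ and with $\sigma$, gives the linear estimate in the $\eps$-norms with a constant $C_0=C_0(s,R,r)\ge1$.
In particular,
\[ \|\Psi(w)\|_{W_\eps}\le C_0\big(4R+\|f(w)\|_{F_\eps}\big). \]
This holds whenever $T$ is small in terms of $s,R,r,K$, and we may then also assume that $\|h\|_{F_\eps}\le\eps$.

By Proposition~\ref{prop:tri} with $\lambda=1$ and $\theta=0$, for any order of the three arguments we have
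\[ \|\cN[v,w_1,w_2]\|_{F_\eps}\lesssim\eps\|v\|_{W^s}\|w_1\|_{W_\eps}\|w_2\|_{W_\eps}. \]
Indeed, at least one of $w_1,w_2$ is measured in $W^\sigma$ in the estimate of the $F^s$ norm, and both are in the estimate of the $F^\sigma$ norm.
We also have $\|\nu\partial_xv\|_{F_\eps}\le2\eps\|v\|_{W^s}$ and $\|\psi\|_{W^s}\le2R$.
Hence, on the ball $\{\|w\|_{W_\eps}\le5C_0R\}$,
\[ \|f(w)\|_{F_\eps}\le C_1\eps,\qquad\|f(w)-f(w')\|_{F_\eps}\le C_1\eps\|w-w'\|_{W_\eps}, \]
where $C_1=C_1(s,R,r)$ is independent of $K$.
We now fix $K$ so that
\[ C_1\eps\le R,\qquad C_0C_1\eps\le\tfrac12,\qquad10C_0R\eps\le\tfrac r2, \]
and then we fix $T$.
Both depend only on $s,R,r$.

The map $\Psi$ is a contraction of the ball, on $[0,T]$ as well as on every shorter interval.
Its fixed point $w$ gives a solution $u_{\phi,\nu}=\psi+w$ of \eqref{eq:nu} with
\[ \|u_{\phi,\nu}\|_{W^s}\le(2+5C_0)R,\qquad\|u_{\phi,\nu}(t)-\phi\|_{L^2}\le2\|w\|_{W^\sigma}\le\tfrac r2. \]
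The choice $(\phi,\nu)=(\phi_*,0)$ proves (i).

\medskip
\textbf{Step 2}: Uniqueness.
We claim that two solutions $u_1,u_2\in E^s(T')$ of \eqref{kdnls} with the same datum $\phi\ne0$ agree for a short time.
After lowering $s$ slightly, we may assume by Corollary~\ref{cor:upgrade} that they belong to $W^s(T')$.
Carry out Step~1 for this $s$ with $\phi_*=\phi$, $\nu=0$ and suitable $R,r$.
As $T''\downarrow0$, the norm of $u_j-\psi$ in $W_\eps(T'')$ tends to $\|\phi-\psi\|_{H_\eps}\le4R$.
For small $T''$, both $u_j-\psi$ are therefore fixed points of $\Psi$ in the ball, and the claim follows.

Consequently, a solution in $E^s(T')$ whose $L^2$ norm never vanishes is the only one with its datum: apply the claim at the last time up to which it agrees with another solution.
This proves (ii).

\medskip
\textbf{Step 3}: Lipschitz dependence.
The contraction $\Psi$ is Lipschitz in the parameters \eqref{parameters}, and hence so is its fixed point:
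\begin{equation}\label{est:lip}
\|u_{\phi,\nu}-u_{\phi_*,0}\|_{W^s}\le C(s,R,r)\big(\|\phi-\phi_*\|_{H^s}+|\nu|\big).
\end{equation}
In view of (ii), this proves (iii) for pairs of data at distance less than $\eps R$.
For the other pairs, (iii) follows from the bound in (i).

\medskip
\textbf{Step 4}: Smoothing and persistence of regularity.
Let $\phi=\phi_*$ and $u=u_{\phi,0}$.
The map $\cT_\nu v(t,x):=v(t,x+\nu t)$ is an isometry of $E^s$ which commutes with $\cN$ and satisfies $L\cT_\nu=\cT_\nu(L+\nu\partial_x)$.
Thus $\cT_{-\nu}u_{\phi,\nu}$ solves \eqref{kdnls}--\eqref{ic}, and $u_{\phi,\nu}=\cT_\nu u$ by (ii).

On the other hand, $\Psi$ is a continuous polynomial in $(w,\nu)$ over $\R$, and its derivative in $w$ has norm at most $\frac12$ on the ball.
By the implicit function theorem, $\nu\mapsto\cT_\nu u\in W^s$ is $C^\infty$ near $\nu=0$.
Its $j$-th derivative at $0$ has the Fourier coefficients $(int)^j\hat u(t,n)$, so
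\[ t^j\partial_x^ju\in C([0,T];H^s)\qquad(j=0,1,2,\dots). \]
Together with the equation, this shows that $u\in C^\infty((0,T]\times\T)$.

Finally, let $\phi\in H^{s'}$ with $s'>s$.
By (i) for $s'$ and by (ii), we have $u\in W^{s'}(T')$ for some $T'\in(0,T]$.
Since $u$ is smooth on $[T',T]\times\T$, (iv) follows.
\end{proof}

\begin{rem}\label{rem:compare}
Let us check that Theorem~\ref{thm:lwp2} contains the local results of \cite{KT2}.

(i) Those results are stated in the space $Z^s_1(T)$ of restrictions to $[0,T]$ of functions with finite norm
\[ \|\br{n}^s\Lambda^{\frac12}\tilde u\|_{\ell^2_nL^2_\tau}+\|\br{n}^s\tilde u\|_{\ell^2_nL^1_\tau},\qquad\Lambda:=\br{n}+|\tau+n^2|, \]
where $\tilde u$ is the space-time Fourier transform.
We have
\[ W^s(T)\hookrightarrow Z^s_1(T)\hookrightarrow E^s(T), \]
so existence, Lipschitz dependence and uniqueness all hold in $Z^s_1(T)$.
The second embedding is immediate from $\Lambda\ge\br{n}$.
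For the first, extend each $\hat u(\cdot,n)$ by Lemma~\ref{lem:ext} with $\omega=n^2$ and $\gamma=\br{n}$.
This gives $\|\br{n}^{s-\frac12}\Lambda\tilde u\|_{\ell^2_nL^2_\tau}\lesssim\|u\|_{W^s(T)}$, which controls both terms above because $\Lambda\ge\br{n}$ and $\|\Lambda^{-1}\|_{L^2_\tau}\lesssim\br{n}^{-1/2}$.

(ii) The renormalized equation of \cite{KT2} is \eqref{eq:nu} with $\nu=\nu(\phi):=-2\alpha\|\phi\|_{L^2}^2$, and its solution is $\cT_{\nu(\phi)}u$.
Since $\cT_\nu$ has norm at most $1+|\nu|$ on $W^s$, Theorem~\ref{thm:lwp2} holds for that equation as well.
For the Lipschitz bound with nearby data, combine \eqref{est:lip} with the identity
\[ \cT_{\nu(\phi)}u_{\phi,0}-\cT_{\nu(\phi_*)}u_{\phi_*,0}=\cT_{\nu(\phi_*)}\big(u_{\phi,\nu(\phi)-\nu(\phi_*)}-u_{\phi_*,0}\big). \]
\end{rem}


\section{Global solvability}\label{sec:global}

To continue a solution, we have to exclude both blow-up and extinction.

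\begin{prop}\label{prop:apriori}
Let $u$ be a smooth solution of \eqref{kdnls} on $[0,T^*)\times\T$, where $T^*<\infty$ and $u(0)\ne0$.
Then
\[ \sup_{0\le t<T^*}\|u(t)\|_{H^1}<\infty,\qquad\inf_{0\le t<T^*}\|u(t)\|_{L^2}>0. \]
\end{prop}

We first deduce the global results, and prove the proposition afterwards.

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
The local solution is smooth and non-zero at positive times.
Continue it as such to a maximal interval $(0,T^*)$.
If $T^*<\infty$, Proposition~\ref{prop:apriori} shows that $u(t)$ stays in a fixed set $\cD^1(R,r)$ as $t\uparrow T^*$.
Theorem~\ref{thm:lwp2} with $s=1$ then continues it beyond $T^*$.
Hence $T^*=\infty$, and uniqueness follows from Step~2 above.
For each $T>0$, the compact set $u([0,T])$ lies in some $\cD^s(R,r)$.
Finitely many applications of Theorem~\ref{thm:lwp2}~(iii) on $\cD^s(2R,\frac r2)$ give the Lipschitz bound near $\phi$.
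\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:origin}]
Let $u\in E^s(T)$ be a solution with $u(0)=0$.
By Corollary~\ref{cor:upgrade} we have $u\in W^0(T)$, so we may sum the identities for $\partial_t|\hat u(t,n)|^2$ over $n$ to obtain
\[ \|u(t)\|_{L^2}^2=2\int_0^t\mathrm{Re}\int\bar u\,\cN[u]\,dt'. \]
The inequality $\mathrm{Re}\int\bar v\,\cN[v]\le0$ in \eqref{id:mass} extends by density to the algebra $H^{s+1/2}$.
Hence $u=0$.

For continuity at the origin, we quote \cite[Theorem~1.1]{KT3}: for $s>1/4$ there are $\delta,C>0$ such that every solution $u\in C([0,T];H^\infty)$ with $T\le1$ and $\|u(0)\|_{H^s}\le\delta$ satisfies $\sup_{[0,T]}\|u(t)\|_{H^s}\le C\|u(0)\|_{H^s}$.
We apply this from an initial time $t_0>0$, let $t_0\downarrow0$, and iterate over unit intervals.
It follows that $u\to0$ in $C([0,T];H^s)$ for every $T$ as $\phi\to0$ in $H^s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:apriori}]
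Put
\[ m:=|u|^2,\qquad p:=\mathrm{Im}(\bar uu_x),\qquad V:=Am,\qquad M:=\int m. \]
By \eqref{id:mass}, $M$ is non-increasing and
\begin{equation}\label{est:diss}
|\beta|\int_0^{T^*}\|D^{\frac12}m\|_{L^2}^2\,dt\le M(0).
\end{equation}
In this proof, constants may depend on $M(0)$.
Following \cite{KT2}, we set $y:=u_x-\frac34iVu$ and consider
\[ \cE:=\|y\|_{L^2}^2=\int\Big(|u_x|^2-\frac32Vp+\frac9{16}V^2m\Big). \]
Since $m_x=2\,\mathrm{Re}(\bar uy)$, we have $\|m\|_{L^\infty}\lesssim M+\|m_x\|_{L^1}\lesssim1+\cE^{1/2}$.
Moreover, $\|Vu\|_{L^2}\lesssim\|m\|_{L^2}\|m\|_{L^\infty}^{1/2}\lesssim\|m\|_{L^\infty}$.
Therefore
\begin{equation}\label{est:coercive}
\|u\|_{H^1}^2\lesssim1+\cE.
\end{equation}

The equation $u_t=iu_{xx}+(Vu)_x$ gives the balance laws
\[ m_t=-2p_x+2V_xm+Vm_x,\qquad p_t=\tfrac12m_{xxx}-2(|u_x|^2)_x+3V_xp+Vp_x. \]
Integrating by parts, we find
\begin{align*}
\frac d{dt}\int|u_x|^2&=\int\big(V_{xx}m_x+3V_x|u_x|^2\big),\\
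\int Vp_t&=\int\big(\tfrac12V_{xx}m_x+2V_x|u_x|^2+VV_xp\big),\\
\int V^2m_t&=\int\big(4VV_xp-V^2V_xm\big).
\end{align*}
These combine in terms of $q:=\mathrm{Im}(\bar uy)=p-\frac34Vm$ to give
\[ \frac{d\cE}{dt}=\frac14\int V_{xx}m_x+\frac34\int VV_xq-\frac32\int V_tq. \]
Here $V_t=Am_t$ and $m_t=-2q_x+\frac12(V_xm-Vm_x)$.
By \eqref{id:A}, we arrive at
\begin{equation}\label{id:energy}
\frac{d\cE}{dt}=\frac\beta4\|D^{\frac32}m\|_{L^2}^2+3\beta\|D^{\frac12}q\|_{L^2}^2+\frac34\int q\,\big[VV_x-A(V_xm-Vm_x)\big].
\end{equation}

Let $I$ denote the last integral.
We have $|q|\le m^{1/2}|y|$ and $\|m\|_{L^\infty}+\|V\|_{L^\infty}\lesssim\|\hat m\|_{\ell^1}$, so
\[ |I|\lesssim\cE^{1/2}\|\hat m\|_{\ell^1}^{3/2}\|m_x\|_{L^2}. \]
As $|\hat m(n)|\le M$, we have $\|\hat m\|_{\ell^1}\lesssim N+N^{-1/2}\|m_x\|_{L^2}$ for every real $N\ge1$.
The choice $N=(1+\|m_x\|_{L^2})^{2/3}$ yields
\[ |I|\lesssim\cE^{1/2}\big(1+\|m_x\|_{L^2}^2\big)\le\cE^{1/2}\big(1+\|D^{\frac12}m\|_{L^2}\|D^{\frac32}m\|_{L^2}\big). \]
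Since $\beta<0$, Young's inequality and \eqref{id:energy} give
\[ \frac{d\cE}{dt}\le C\big(1+\|D^{\frac12}m\|_{L^2}^2\big)(1+\cE). \]
The $H^1$ bound follows from Gronwall's inequality, \eqref{est:diss} and \eqref{est:coercive}.

Finally, using $\|u\|_{L^\infty}^2\lesssim\|u\|_{L^2}\|u\|_{H^1}$, we obtain
\[ \|D^{\frac12}m\|_{L^2}^2\le\|m\|_{L^2}\|m_x\|_{L^2}\lesssim\|u\|_{L^\infty}^2\|u\|_{L^2}\|u_x\|_{L^2}\lesssim\|u\|_{H^1}^2M. \]
Hence $M'\ge-C\|u\|_{H^1}^2M$ by \eqref{id:mass}, and $M$ stays away from zero on $[0,T^*)$.
\end{proof}


\end{document}
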